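\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

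\begin{document}

\begin{frontmatter}
\title{The critical rate and the exact constant in the law of the iterated logarithm\\ for interlaced mixing random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the law of the iterated logarithm for a strictly stationary $\rho'$-mixing random field on $\Z^d$ depends on the mixing rate, assuming only the moments needed in the independent case. (i) The Hartman--Wintner--Wichura law holds if $\rho'(n)\le(\log n)^{-d/2+o(1)}$, and no weaker rate suffices. (ii) At the rate $(\log n)^{-\gamma}$, for any $\gamma>0$, the upper limit is at most $\big(\max_{j\ge1}j(1-(j-1)\gamma/d)\big)^{1/2}$ times its classical value. This factor is best possible, even among bounded $\rho^*$-mixing fields. (iii) Without a rate, the sums are $o(|\bn|^{1/2}\log\log|\bn|)$, and the power of the iterated logarithm cannot be lowered. The proofs use a Rosenthal-type maximal inequality with no logarithmic loss, a sharp tail inequality under interlaced mixing, and a multiscale Poisson construction.
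\end{abstract}
\end{frontmatter}

\section{Introduction and Main Results}\label{sec.intro}

Let $\{X_\bi,\bi\in\Z^d\}$ be a strictly stationary random field, $d\ge1$. For $\bn\in\N^d$, let $(\bo,\bn]=\prod_{u=1}^d\{1,\dots,n_u\}$ and
\[
S_\bn=\sum_{\bi\in(\bo,\bn]}X_\bi,\qquad |\bn|=n_1\cdots n_d,\qquad \phi(x)=\sqrt{2d\,x\log\log x}.
\]
Here $\log x=\ln(x\vee e)$, and $\bn\to\infty$ will mean $\min_u n_u\to\infty$. The Marcinkiewicz--Zygmund and Baum--Katz theorems compare $S_\bn$ with $|\bn|^\alpha$ for $\alpha>1/2$. At the boundary $\alpha=1/2$, the exact growth of independent sums is given by the law of the iterated logarithm (LIL).

\begin{theorem}[Hartman and Wintner \cite{HW} for $d=1$, Wichura \cite{Wi} for $d\ge2$]\label{thm.W}
Suppose that the $X_\bi$ are independent and identically distributed, with
\begin{equation}\label{moment}
\E X_\bo=0,\qquad \E X_\bo^2<\infty,\qquad \E\left(\frac{X_\bo^2\log^{d-1}|X_\bo|}{\log\log|X_\bo|}\right)<\infty.
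\end{equation}
Then, with $\sigma^2=\E X_\bo^2$,
\begin{equation}\label{lil}
\limsup_{\bn\to\infty}\frac{S_\bn}{\phi(|\bn|)}=\sigma\quad\text{almost surely (a.s.).}
\end{equation}
\end{theorem}

We study \eqref{lil} under the interlaced mixing conditions. Let $\rho(\mathcal A,\mathcal B)$ be the maximal correlation between two $\sigma$-fields. For a random field, stationary or not, put
\[
\rho^*(n)=\sup\big\{\rho\big(\sigma(X_\bi,\bi\in I),\sigma(X_\bi,\bi\in J)\big):\ I,J\subset\Z^d,\ \operatorname{dist}(I,J)\ge n\big\},
\]
where the distance is Euclidean. The coefficient $\rho'(n)$ of Bradley and Utev \cite{BU} is the same supremum restricted to sets $I=\{\bi:i_u\in I_0\}$ and $J=\{\bi:i_u\in J_0\}$, with $1\le u\le d$ and $I_0,J_0\subset\Z$. The field is $\rho^*$-mixing or $\rho'$-mixing if the corresponding coefficient tends to $0$. We have $\rho'\le\rho^*$, with equality for $d=1$. For $d\ge2$, $\rho'$-mixing is strictly weaker (Bradley \cite{Br10}). For a strictly stationary $\rho'$-mixing field with mean zero and finite variance, the limit
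\begin{equation}\label{sigma}
\sigma^2=\lim_{\bn\to\infty}\E S_\bn^2/|\bn|\in[0,\infty)
\end{equation}
exists and $S_\bn/\sqrt{|\bn|}$ converges in law to $N(0,\sigma^2)$; see Tone \cite[Theorem 3.1]{To}. From now on, $\sigma$ is defined by \eqref{sigma}.

Thus the central limit theorem needs no mixing rate. Neither do the strong laws. Following the work of Peligrad and Gut \cite{PG} on $\rho^*$-mixing fields, Th\`anh \cite{Th} extended a method of Rio \cite{Ri1} and obtained the Baum--Katz theorem with optimal moments, for all $1/2<\alpha\le1$, for a class of double arrays that contains the $\rho'$-mixing ones. This leaves the boundary $\alpha=1/2$.

For sequences, the LIL has been studied mainly through the coefficient $\rho(n)\le\rho^*(n)$ between past and future. Shao \cite{Sh} proved it under finite variance when $\rho(n)=O((\log n)^{-\gamma})$ with $\gamma>1$. With a moment of order higher than $2$, and normalizing by the variance of the sums, he allowed $\gamma>1/2$. The results of Cuny \cite{Cu} cover finite variance and $\sum_k\rho(2^k)<\infty$. Rio \cite{Ri2} found the sharp condition under strong mixing. For dependent fields, LILs under other hypotheses are due to Neaderhouser \cite{Ne}, Deo and Wong \cite{DW}, Bulinski and Shashkin \cite{BS}, Zhang \cite{Zh} and Giraudo \cite{Gi}, among others. Under interlaced mixing there are two obstacles.
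\begin{description}
\item[(i)] Truncation under \eqref{moment} calls for a maximal inequality with no logarithmic loss. Utev and Peligrad \cite{UP} proved one for $d=1$. As pointed out in \cite[Section 5.3]{Th}, the inequality of \cite{PG} for $\rho^*$-mixing fields loses a power of the logarithm, and a lossless inequality for $\rho'$-mixing fields has been lacking.
\item[(ii)] The LIL depends on probabilities of order $(\log|\bn|)^{-d}$. When the mixing is slow, these are much smaller than the mixing coefficients, and they need not be close to their Gaussian values.
\end{description}

For a nonincreasing sequence $r(n)\to0$, define
\[
\gamma(r)=\liminf_{n\to\infty}\frac{\log(1/r(n))}{\log\log n}\in[0,\infty],
\]
so that $r(n)=(\log n)^{-\gamma}$ has $\gamma(r)=\gamma$. For $g\ge0$, let
\begin{equation}\label{kappa}
\kappa(g)=\Big(\sup_{j\in\N}\ j\big(1-(j-1)g\big)\Big)^{1/2},
\end{equation}
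and let $\kappa(\infty)=1$. The function $\kappa$ is continuous and nonincreasing on $(0,\infty]$. It equals $1$ exactly when $g\ge1/2$, and $\kappa(g)\uparrow\kappa(0)=\infty$ as $g\downarrow0$. Our main result is the following.

\begin{theorem}\label{thm.main}
Let $\{X_\bi,\bi\in\Z^d\}$ be strictly stationary and $\rho'$-mixing. If \eqref{moment} holds and $\gamma=\gamma(\rho')>0$, then a.s.
\begin{equation}\label{main}
\sigma\min\big\{1,\sqrt{2\gamma/d}\big\}\le\limsup_{\bn\to\infty}\frac{S_\bn}{\phi(|\bn|)}\le\limsup_{\bn\to\infty}\frac{|S_\bn|}{\phi(|\bn|)}\le\sigma\,\kappa(\gamma/d).
\end{equation}
In particular, the LIL \eqref{lil} holds if $\gamma\ge d/2$. Conversely, if $d\ge2$ and $\limsup_{\bn\to\infty}|S_\bn|/\phi(|\bn|)$ is finite with positive probability, then \eqref{moment} holds.
\end{theorem}

The upper constant in \eqref{main} is exact for every rate and in every dimension.

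\begin{theorem}\label{thm.sharp}
Let $r(n)\in(0,1]$ be nonincreasing with $r(n)\to0$, and let $c<\kappa(\gamma(r)/d)$. There is a bounded, mean zero, strictly stationary field on $\Z^d$ with $\sigma=1$ and $\rho^*(n)\le r(n)$ for all $n\ge1$, such that
\[
\limsup_{\bn\to\infty}\frac{S_\bn}{\phi(|\bn|)}>c\quad\text{a.s.}
\]
\end{theorem}

When no rate is assumed, the power of the iterated logarithm changes from $1/2$ to $1$.

\begin{theorem}\label{thm.norate}
Every strictly stationary $\rho'$-mixing field satisfying \eqref{moment} obeys
\begin{equation}\label{norate}
\frac{S_\bn}{\sqrt{|\bn|}\,\log\log|\bn|}\to0\quad\text{a.s. as }|\bn|\to\infty.
\end{equation}
On the other hand, there is a mean zero, strictly stationary, $\rho^*$-mixing field with all exponential moments finite for which
\begin{equation}\label{norate2}
\limsup_{\bn\to\infty}\frac{|S_\bn|\sqrt{\log\log\log|\bn|}}{\sqrt{|\bn|}\,\log\log|\bn|}>0\quad\text{a.s.}
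\end{equation}
\end{theorem}

\begin{remark}
The integer $j$ in \eqref{kappa} has the following meaning. An interlaced correlation of size $\rho$ allows the variance of a sum to be multiplied by $j$ on an event of probability about $\rho^{j-1}$, and it allows no heavier tail than this. For $j\ge2$, the $j$th term determines the constant when $d/(2j)\le\gamma\le d/(2j-2)$. So the critical value $d/2$ is the first of an infinite sequence of transitions. We have not found Theorems \ref{thm.main}--\ref{thm.norate} in the literature even for $d=1$.
\end{remark}

A \emph{box} is a product of finite intervals of integers. We write $|Q|$ for the cardinality of a box $Q$, $S(Q)=\sum_{\bi\in Q}X_\bi$, and $\overline\Phi$ for the standard normal tail. The value of a constant $C$ may change from line to line.

Section \ref{sec.ineq} establishes the inequalities that remove obstacles (i) and (ii). They are applied in Section \ref{sec.lil} to prove Theorem \ref{thm.main} and \eqref{norate}. The extremal fields are constructed in Section \ref{sec.sharp}. Section \ref{sec.rem} gives two corollaries and an open problem, and the Appendix contains three auxiliary lemmas.

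\section{New maximal and tail inequalities under interlaced mixing}\label{sec.ineq}

We use the Rosenthal inequality of Bradley \cite[Theorem 29.30]{Br07}. If a mean zero field, not necessarily stationary, has $\rho'(n_0)\le r_0<1$, then for $p\ge2$ and finite $E\subset\Z^d$,
\begin{equation}\label{ros}
\E\Big|\sum_{\bi\in E}X_\bi\Big|^p\le C(p,d,n_0,r_0)\bigg(\sum_{\bi\in E}\E|X_\bi|^p+\Big(\sum_{\bi\in E}\E X_\bi^2\Big)^{p/2}\bigg).
\end{equation}
Applying a Borel function to each $X_\bi$ does not increase the mixing coefficients. The first result of this section is the maximal form of \eqref{ros}.

\begin{theorem}\label{thm.max}
Under the hypotheses of \eqref{ros}, for every box $\Lambda$,
\[
\E\max_{Q\subset\Lambda}|S(Q)|^p\le C(p,d,n_0,r_0)\bigg(\sum_{\bi\in\Lambda}\E|X_\bi|^p+\Big(\sum_{\bi\in\Lambda}\E X_\bi^2\Big)^{p/2}\bigg),
\]
where the maximum is over all boxes $Q\subset\Lambda$.
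\end{theorem}

Call $\xi_1,\dots,\xi_m$ \emph{$\rho$-interlaced} if the maximal correlation between $\sigma(\xi_i,i\in J)$ and $\sigma(\xi_i,i\notin J)$ is at most $\rho$ for every $J\subset\{1,\dots,m\}$. For $0<\rho<1$ and $y\ge0$, put
\begin{equation}\label{Psi}
\Psi_\rho(y)=\max_{j\in\N}\rho^{j-1}e^{-y^2/(2j)}\le\rho^{-1}\exp\big(-y\sqrt{2\ln(1/\rho)}\big).
\end{equation}
The bound follows from the inequality of arithmetic and geometric means. Both constants in \eqref{main} come from the next theorem.

\begin{theorem}\label{thm.tail}
For each $\theta\in(0,1)$ there is $K=K(\theta)\ge2$ with the following property. Let $0<\rho,\delta\le1/K$, let $\xi_1,\dots,\xi_m$ be $\rho$-interlaced with mean zero and $\sum_i\E\xi_i^4\le\delta^2$, and put $\Xi=\sum_i\xi_i$.
\begin{description}
\item[(i)] If $\sum_i\E\xi_i^2\le1$, then $\PP(\Xi>K+y)\le2\big(\delta\vee\Psi_\rho(y)\big)^\theta$ for all $y\ge0$.
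\item[(ii)] If $\sum_i\E\xi_i^2=1$, then $\PP(\Xi>y)\ge e^{-y^2/(2\theta)}$ for all $y\ge K$ such that $e^{-y^2/(2\theta)}\ge\rho^2\vee\delta$.
\end{description}
\end{theorem}

The proof of Theorem \ref{thm.max} lowers the truncation level along a chain of approximating boxes. This is the idea of Rio's telescoping sums \cite{Ri1,Th} and of the bracketing arguments of Bass \cite{Ba} and Ossiander \cite{Os}. We measure the boxes by variance rather than by cardinality.

\begin{proof}[Proof of Theorem \ref{thm.max}]
Let $\Lambda=(\bo,\bn]$. By inclusion and exclusion, we need only consider boxes $Q=(\bo,\bmm]$. Let $Y$ be either $X^+$ or $X^-$. For a field $g$, write $\nu(g;E)=\sum_{\bi\in E}(g_\bi-\E g_\bi)$. It suffices to bound $\max_Q|\nu(Y;Q)|$. Put $\mu(E)=\sum_{\bi\in E}\E Y_\bi^2$ for $E\subset\Lambda$. By homogeneity we may assume $\mu(\Lambda)=1$.

For $s\ge0$ and each $u$, partition the integers $m\in[0,n_u]$ according to the value of $\lfloor2^s\mu\{\bi:i_u\le m\}\rfloor$. This gives at most $2^s+1$ intervals, and the partitions become finer as $s$ grows. Let $Q_s^-$ and $Q_s^+$ be the boxes obtained from $Q$ by moving every $m_u$ to the left end and to the right end of its interval, respectively. With $t_s=2^{-s/2}$,
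\[
Q_s^-\subset Q_{s+1}^-\subset Q\subset Q_s^+,\qquad\mu(Q_s^+\setminus Q_s^-)\le d\,t_s^2.
\]
As $Q$ varies, $(Q_s^-,Q_{s+1}^-,Q_s^+)$ takes at most $(2^{s+1}+1)^d$ values.

Set $Y^{(s)}=Y\one(Y\le t_s)$. Since $\nu(Y^{(s)};Q\setminus Q_s^-)\to0$ as $s\to\infty$, telescoping gives
\begin{equation}\label{tele}
\begin{split}
\nu(Y;Q)={}&\nu(Y-Y^{(0)};Q)+\nu(Y^{(0)};Q_0^-)\\
&+\sum_{s\ge0}\Big(\nu(Y^{(s)}-Y^{(s+1)};Q\setminus Q_s^-)+\nu(Y^{(s+1)};Q_{s+1}^-\setminus Q_s^-)\Big).
\end{split}
\end{equation}
For $g\ge0$ and $E\subset E'$, we have
\begin{equation}\label{positive}
|\nu(g;E)|\le|\nu(g;E')|+\sum_{\bi\in E'}\E g_\bi.
\end{equation}
Because $0\le Y^{(s)}-Y^{(s+1)}\le Y^2/t_{s+1}$, replacing $Q\setminus Q_s^-$ by $Q_s^+\setminus Q_s^-$ therefore costs at most $2dt_s$.

Let $q=p+4d$. If $0\le g_\bi\le Y_\bi\wedge t_s$ is a function of $Y_\bi$ and $\mu(E)\le dt_s^2$, then \eqref{ros} gives $\|\nu(g;E)\|_q\le Ct_s$. Hence the maximum over $Q$ of the absolute value of the $s$th summand in \eqref{tele} has $L^q$ norm at most $C2^{sd/q}t_s\le C2^{-s/4}$, which is summable. The term $\nu(Y^{(0)};Q_0^-)$ is bounded in the same way. Finally, $0\le Y-Y^{(0)}\le Y^2$, so \eqref{positive} with $E'=\Lambda$ and \eqref{ros} give
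\[
\E\max_Q|\nu(Y-Y^{(0)};Q)|^p\le C\Big(1+\sum_{\bi\in\Lambda}\E Y_\bi^p\Big).\qedhere
\]
\end{proof}

For Theorem \ref{thm.tail} we split the indices at random. Bradley \cite{Br92} and Bryc and Smole\'nski \cite{BrS} used this device to compare moments, and the next lemma is Bradley's.

\begin{lemma}\label{lem.var}
If $\zeta_1,\dots,\zeta_m$ are square integrable and $\rho$-interlaced with $\rho<1$, then
\[
\frac{1-\rho}{1+\rho}\sum_i\var\zeta_i\le\var\sum_i\zeta_i\le\frac{1+\rho}{1-\rho}\sum_i\var\zeta_i.
\]
\end{lemma}

\begin{proof}
Let $U$ and $V$ be the sums over $J$ and over its complement. Both $\var(U+V)$ and $\var(U-V)$ lie between $1-\rho$ and $1+\rho$ times $\var U+\var V$. The average of $\var(U-V)$ over all $J$ is $\sum_i\var\zeta_i$.
\end{proof}

Applied to tail events, random splitting yields an approximate equation that involves only the law of the whole sum.

\begin{lemma}\label{lem.eq}
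Let $\xi_1,\dots,\xi_m$ be $\rho$-interlaced with $\rho\le1/2$, $\E\xi_i=0$, $\sum_i\E\xi_i^2=1$ and $\sum_i\E\xi_i^4\le\delta^2$. Let $Z$ be an independent standard normal variable and $H(x)=\PP(\Xi+Z>x)$. Then, for an absolute constant $C_0$,
\begin{equation}\label{eq}
\big|\PP(\Xi-|Z|>x)-H(x)^2\big|\le\rho H(x)+C_0\delta,\qquad x\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi=(\xi_i)$, with sum $\Xi'$. Let $\eps=(\eps_i)$ be independent random signs, independent of $(\xi,\xi')$. Put $D=\sum_i\eps_i\xi_i$, $D'=\sum_i\eps_i\xi_i'$ and $p(\eps)=\PP(\Xi+D>x\mid\eps)$. Given $\eps$, the variables $\Xi+D$ and $\Xi-D$ depend on complementary sets of indices. Thus
\[
\big|\PP(\Xi-|D|>x\mid\eps)-p(\eps)p(-\eps)\big|\le\rho\sqrt{p(\eps)p(-\eps)}\le\frac\rho2\big(p(\eps)+p(-\eps)\big).
\]
Averaging over $\eps$, we obtain
\begin{equation}\label{split}
\big|\PP(\Xi-|D|>x)-\PP(\Xi+D>x,\ \Xi'-D'>x)\big|\le\rho\,\PP(\Xi+D>x).
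\end{equation}

Now condition on $(\xi,\xi')$. Each of the three events in \eqref{split} says that $(D,D')$ lies in a convex set. The vector $(D,D')$ is a sum of independent centered vectors, and its covariance matrix $\Sigma$ is the Gram matrix of $\xi$ and $\xi'$. Lemma \ref{lem.var} gives $\E(\sum_i\xi_i^2-1)^2\le3\delta^2$. Applied conditionally on $\xi'$, it also gives $\E(\sum_i\xi_i\xi_i')^2\le3\delta^2$. Hence $\E\|\Sigma-\mathrm{Id}\|\le C\delta$.

The Berry--Esseen theorem for convex sets \cite{Be} states that a sum of independent centered vectors $\zeta_i\in\R^2$ with total covariance $\Sigma$ gives every convex set its $N(0,\Sigma)$ measure, up to an error $C\sum_i\E\|\Sigma^{-1/2}\zeta_i\|^3$. If $\|\Sigma-\mathrm{Id}\|\le1/2$, the total variation distance between $N(0,\Sigma)$ and $N(0,\mathrm{Id})$ is at most $C\|\Sigma-\mathrm{Id}\|$. So on convex sets the conditional law of $(D,D')$ differs from $N(0,\mathrm{Id})$ by at most
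\[
C\sum_i(|\xi_i|^3+|\xi_i'|^3)+C\|\Sigma-\mathrm{Id}\|.
\]
This bound holds trivially when $\|\Sigma-\mathrm{Id}\|>1/2$. Its expectation is at most $C\delta$, since $\sum_i\E|\xi_i|^3\le\delta$ by the Cauchy--Schwarz inequality. We may therefore replace $(D,D')$ in \eqref{split} by a standard normal pair independent of $(\xi,\xi')$, at a cost $C\delta$. This is \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.tail}]
Write $G(x)=\PP(\Xi>x)$. All constants in this proof depend only on $\theta$.

(i) Append many independent centered normal variables of small variance, so that the variances sum to $1$ and the fourth moments sum to at most $4\delta^2$. The family remains $\rho$-interlaced, as one sees by integrating out the new variables. By symmetry, the old tail is at most twice the new one. So it suffices to prove the bound without the factor $2$ for the enlarged family. Since $\PP(|Z|\le1)\ge1/2$, Lemma \ref{lem.eq} gives
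\begin{equation}\label{rec}
G(x+1)\le2H(x)^2+2\rho H(x)+4C_0\delta,\qquad H(x)\le\E G(x-|Z|).
\end{equation}
Put $R=\ln(1/\rho)$, $\Delta=\ln(1/\delta)$, $\tau=\sqrt\theta$, and
\[
I(y)=\Delta\wedge\min_{j\in\N}\Big((j-1)R+\frac{y_+^2}{2j}\Big),\qquad
\widetilde I(y)=\Delta\wedge\min_{j\in\N}\Big((j-1)R+\frac{y_+^2}{2(j+\tau)}\Big).
\]
For $y>0$ and $z\ge0$, these functions satisfy
\begin{gather}
I(y-z)+\frac{z^2}{2\tau}\ge\widetilde I(y),\qquad\widetilde I(y)\ge\frac{I(y)}{1+\tau},\qquad R+\widetilde I(y)\ge I(y)\ge\min\Big\{\Delta,R,\frac{y^2}2\Big\},\label{I1}\\
I(y+1)\le(1+1/y)^2I(y),\qquad I(y+1)\le I(y)+2\sqrt R+1.\label{I2}
\end{gather}
The first inequality follows from the Cauchy--Schwarz inequality. For the last one, compare a minimizing $j$ with $j+1$ to get $y^2\le2Rj(j+1)$, so that $y/j\le2\sqrt R$. The others follow directly from the definitions.

We claim that, for a suitable $x_0=x_0(\theta)$,
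\begin{equation}\label{claim}
G(x_0+y)\le e^{-\theta I(y)},\qquad y\in\R.
\end{equation}
Suppose that \eqref{claim} holds on $(-\infty,y]$, where $y>0$. By \eqref{rec} and \eqref{I1},
\[
H(x_0+y)\le e^{-\theta\widetilde I(y)}\,\E e^{\tau Z^2/2}=(1-\tau)^{-1/2}e^{-\theta\widetilde I(y)}.
\]
Inserting this in \eqref{rec} and using \eqref{I1} and \eqref{I2}, we find that $e^{\theta I(y+1)}G(x_0+y+1)$ is at most
\[
C\exp\Big(-\theta\Big(\frac2{1+\tau}-\Big(1+\frac1y\Big)^2\Big)I(y)\Big)+Ce^{-(1-\theta)R+2\sqrt R}+Ce^{-(1-\theta)\Delta}.
\]
Since $\tau<1$, this is at most $1$ when $y\ge y_1(\theta)$ and $K$ is large. Choose $x_0>0$ with $3/x_0^2\le e^{-(y_1+1)^2/2}$. Then \eqref{claim} holds on $(-\infty,y_1+1]$, by Chebyshev's inequality and $\E\Xi^2\le3$. It extends to $\R$ by induction in steps of length one. Taking $K\ge x_0$ proves (i).

(ii) Let $C'=16+4C_0$. By \eqref{eq}, if $H(x)^2\ge C'(\rho^2\vee\delta)$, then
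\begin{equation}\label{double}
G(x)\ge\tfrac12H(x)^2,\qquad H(2x)\ge G(x)\overline\Phi(x)\ge\tfrac12H(x)^2\,\overline\Phi(x).
\end{equation}
Fix $1<a<1/\theta$, and choose $b$ such that $\frac12\overline\Phi(x)\ge e^{-b-ax^2/2}$ for $x\ge0$. On $[1,2]$ we have $H\ge\PP(\Xi>-3)\overline\Phi(5)\ge\frac23\overline\Phi(5)$. So we can choose $b'>0$ such that the decreasing function $H_0(x)=\exp(b-b'x-ax^2/4)$ satisfies $H_0\le H$ on $[1,2]$. It also satisfies $\frac12H_0(x)^2\overline\Phi(x)\ge H_0(2x)$.

Take $K$ so large that $H_0(y)^2\ge C'e^{-y^2/(2\theta)}$ for $y\ge K$. For $y$ as in (ii), we then have $H_0^2\ge C'(\rho^2\vee\delta)$ on $[1,y]$. Repeated use of \eqref{double} shows that $H\ge H_0$ on $[1,y]$. Hence $G(y)\ge\frac12H_0(y)^2\ge e^{-y^2/(2\theta)}$.
\end{proof}

\section{The proof of the law of the iterated logarithm for $\rho'$-mixing random fields}\label{sec.lil}

Except in the proof of the converse, the field in this section is strictly stationary and $\rho'$-mixing and satisfies \eqref{moment}. Constants may depend on its law. For an integer $N$, set
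\[
L=\log N,\quad\ell=\log\log N,\quad A=4(d+1)^2,\quad a_N=\sqrt N L^{-A},\quad q_N=\lceil N^{1/(4d)}\rceil,
\]
and
\[
T_N(Q)=\sum_{\bi\in Q}\Big(X_\bi\one(|X_\bi|\le a_N)-\E X_\bi\one(|X_\bi|\le a_N)\Big).
\]
We first transfer Theorem \ref{thm.tail} to these truncated sums.

\begin{lemma}\label{lem.block}
There are a constant $C_1\ge1$ and numbers $0\le v_N(Q)\le C_1|Q|$, defined for boxes with $|Q|\le N$, such that $\sup_Q|v_N(Q)-\E S(Q)^2|=o(N)$ and the following holds. Let $\theta\in[1/2,1)$, $K=K(\theta)$, $N\ge N_0(\theta)$, and let $\rho>0$ satisfy $\rho'(q_N)\le\rho\le1/K$.
\begin{description}
\item[(i)] If $v\ge v_N(Q)\vee N\ell^{-2}$ and $y\ge0$, then
\[\PP\big(|T_N(Q)|>(y+K+1)\sqrt v\big)\le4\Psi_\rho(y)^\theta+5L^{-(d+1)^2}.\]
\item[(ii)] If $v_N(Q)\ge N\ell^{-2}$, $y\ge K$ and $e^{-y^2/(2\theta)}\ge\rho^2\vee L^{-A/2}$, then
\[\PP\big(T_N(Q)>(y-1)\sqrt{v_N(Q)}\big)\ge\tfrac12e^{-y^2/(2\theta)}.\]
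\end{description}
\end{lemma}

\begin{proof}
Suppose that $N$ is large and $|Q|>NL^{-2A}$. The longest side of $Q$ then has length at least $N^{3/(4d)}$. Cut $Q$ across this side into slabs of alternating widths $q_N^2$ and $q_N$, the last one possibly incomplete. Let $\xi_1,\xi_2,\dots$ be the values of $T_N$ on the slabs of the first kind. They are $\rho'(q_N)$-interlaced. Each of these slabs has at most $4N^{1-1/(4d)}$ points, and the other slabs have at most $N/q_N$ points in total. If $|Q|\le NL^{-2A}$, let the family $(\xi_j)$ be empty.

In both cases put $v_N(Q)=\sum_j\E\xi_j^2$ and $U=T_N(Q)-\sum_j\xi_j$. By \eqref{ros},
\[
v_N(Q)\le C_1|Q|,\qquad\E U^2\le CNL^{-2A},\qquad\sum_j\E\xi_j^4\le C\big(Na_N^2+N^{2-1/(4d)}\big)\le CN^2L^{-2A}.
\]
Also $\E(S(Q)-T_N(Q))^2\le CN\,\E X_\bo^2\one(|X_\bo|>a_N)=o(N)$. Together with Lemma \ref{lem.var} and $\rho'(q_N)\to0$, this gives $v_N(Q)-\E S(Q)^2=o(N)$ uniformly in $Q$.

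If $v\ge N\ell^{-2}$ and $N$ is large, then $v^{-2}\sum_j\E\xi_j^4\le L^{-A}$ and $\PP(|U|>\sqrt v)\le L^{-A}$. Apply Theorem \ref{thm.tail} to $\pm\xi_j/\sqrt v$ with $\delta=L^{-A/2}$, taking $v=v_N(Q)$ for (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main} and of \eqref{norate}]
For a multi-index $\bk$ with nonnegative entries, we always write $k=k_1+\dots+k_d$. At most $(k+1)^{d-1}$ multi-indices have a given sum $k$. So by the Borel--Cantelli lemma, events indexed by $\bk$ with probabilities $O(k^{-d-\eps})$, $\eps>0$, a.s. occur only finitely often. In Steps 1--3, we take $N=2^k$ and
\[
\Lambda_\bk=\prod_{u}(0,2^{k_u}],\qquad D_\bk=\prod_u(2^{k_u-1},2^{k_u}].
\]

\noindent\textbf{Step 1:} Reduction to a coarse grid.
Let $M\ge2$ be a power of two. For $\bn\in\Lambda_\bk$, define $\bn[M]$ by rounding each $n_u$ down to a multiple of $1\vee(2^{k_u}/M)$. The set $(\bo,\bn]\setminus(\bo,\bn[M]]$ is a disjoint union of at most $d$ boxes. Each of them lies in one of at most $dM$ fixed slabs of cardinality $N/M$. For $\bn\in D_\bk$, the point $\bn[M]$ takes at most $M^d$ values, and its coordinates are at least $2^{k_u-1}$.

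Choose powers of two $M_1\in[\ell^2,2\ell^2)$ and $M_2\in[L^{d+1},2L^{d+1})$, and abbreviate $T_N((\bo,\bn])$ to $T_N(\bn)$. Theorem \ref{thm.max} with $p=4$, applied to each slab, gives
\[
\PP\Big(\max_{\bn\in D_\bk}|T_N(\bn)-T_N(\bn[M_2])|>d\sqrt N\Big)\le\frac{CM_2}{N^2}\Big(\frac{Na_N^2}{M_2}+\frac{N^2}{M_2^2}\Big)\le CL^{-d-1}.
\]
Next, $T_N(\bn[M_2])-T_N(\bn[M_1])$ is a sum of at most $d$ terms $T_N(Q)$. Here $|Q|\le N\ell^{-2}$, and $Q$ belongs to a family of at most $dM_2^d\le CL^{d(d+1)}$ boxes. Apply Lemma \ref{lem.block}(i) with $\theta=1/2$, $\rho=1/K$, $v=C_1N\ell^{-2}$ and $y=\ell^{5/4}$. By \eqref{Psi}, outside an event of probability $CL^{d(d+1)-(d+1)^2}=CL^{-d-1}$, all these terms are at most $C\sqrt N\ell^{1/4}$ in absolute value. Combining the two estimates with the truncation in Lemma \ref{lem.trunc}, we obtain
\begin{equation}\label{grid}
\max_{\bn\in D_\bk}|S_\bn-T_N(\bn[M_1])|=o(\sqrt{N\ell})\quad\text{a.s. as }k\to\infty.
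\end{equation}
No mixing rate has been used so far. For each $\bk$, only $O(\ell^{2d})$ grid points $\bmm=\bn[M_1]$ remain, and they satisfy $2^{-d}N\le|\bmm|\le|\bn|$.

\medskip\noindent\textbf{Step 2:} Proof of \eqref{norate}.
Given $\eps>0$, apply Lemma \ref{lem.block}(i) with $\theta=1/2$, $v=C_1N$, $y=\eps\ell$, and a fixed $\rho\le1/K$ so small that $\eps\sqrt{2\ln(1/\rho)}\ge2(d+1)$. By \eqref{Psi}, the probability that $|T_N(\bmm)|>(\eps\ell+K+1)\sqrt{C_1N}$ at some grid point is $O(\ell^{2d}L^{-d-1})$. Since $\eps$ is arbitrary, \eqref{norate} follows from \eqref{grid}.

\medskip\noindent\textbf{Step 3:} The upper bound in \eqref{main}.
Fix $0<g<\gamma$, $t>\kappa(g/d)$ and $\eps>0$. Since $\log q_N\ge L/(4d)$, we have $\rho'(q_N)\le\rho:=L^{-g}$ for large $N$. With $y=t\sqrt{2d\ell}$,
\[
\Psi_\rho(y)=L^{-\alpha},\qquad\alpha=\min_{j\in\N}\Big((j-1)g+\frac{dt^2}j\Big).
\]
By \eqref{kappa}, the condition $t>\kappa(g/d)$ says exactly that $\alpha>d$. Choose $\theta\in[1/2,1)$ with $\theta\alpha>d$. If $\min_uk_u$ is large, then by \eqref{sigma} we may take $v=(\sigma+\eps)^2|\bmm|$ in Lemma \ref{lem.block}(i) at every grid point $\bmm$. The probability that
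\[
|T_N(\bmm)|>(\sigma+\eps)\big(t\sqrt{2d\ell}+K+1\big)\sqrt{|\bmm|}
\]
at some grid point is then $O\big(\ell^{2d}(L^{-\theta\alpha}+L^{-d-1})\big)$. By \eqref{grid}, $\limsup_{\bn\to\infty}|S_\bn|/\phi(|\bn|)\le(\sigma+\eps)t$ a.s. Now let $\eps\downarrow0$, $t\downarrow\kappa(g/d)$ and $g\uparrow\gamma$.

\medskip\noindent\textbf{Step 4:} The lower bound in \eqref{main}.
By Step 3 we may assume $\sigma>0$. Let $B\ge4$ be a power of two, and for $\bk\in\N^d$ put
\begin{equation}\label{Qk}
Q_\bk=\prod_u(2B^{k_u-1},B^{k_u}],\qquad N=B^k.
\end{equation}
By inclusion and exclusion, $S(Q_\bk)$ is $S_{(B^{k_1},\dots,B^{k_d})}$ plus $2^d-1$ terms $\pm S_\bmm$ with $|\bmm|\le2N/B$. Step 3 therefore gives
\begin{equation}\label{corner}
\limsup_{\bn\to\infty}\frac{S_\bn}{\phi(|\bn|)}\ge\limsup_{\bk\to\infty}\frac{S(Q_\bk)}{\phi(B^k)}-2^d\sigma\kappa(\gamma/d)\sqrt{2/B}\quad\text{a.s.}
\end{equation}
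Let $0<t<\min\{1,\sqrt{2\gamma/d}\}$. Choose $g<\gamma$ and $\theta\in[1/2,1)$ with $dt^2/\theta\le d\wedge2g$. As $\bk\to\infty$, we have $v_N(Q_\bk)\sim\sigma^2(1-2/B)^dN$. Lemma \ref{lem.block}(ii), with $\rho=L^{-g}$ and $y=t\sqrt{2d\ell}$, shows that
\[
E_\bk=\big\{T_N(Q_\bk)>(y-1)\sqrt{v_N(Q_\bk)}\big\}
\]
has probability at least $\frac12L^{-d}$ when $\min_uk_u$ is large. The sum of $k^{-d}$ over $\{\bk:\min_uk_u\ge m\}$ diverges for every $m$. By Lemma \ref{lem.BC}, a.s. $E_\bk$ occurs along a sequence $\bk\to\infty$. By Lemma \ref{lem.trunc}, the upper limit on the right of \eqref{corner} is then at least $t\sigma(1-2/B)^{d/2}$. Let $B\to\infty$, and then let $t$ increase to its bound.

\medskip\noindent\textbf{Step 5:} The converse.
Each $X_\bn$ with $\min_un_u\ge2$ is a signed sum of $2^d$ neighboring partial sums. So there are $c$ and $m$ such that, with positive probability, $|X_\bn|\le c\phi(|\bn|)$ whenever $\min_un_u\ge m$. Lemma \ref{lem.BC} gives
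\[
\sum_{\min_un_u\ge m}\PP\big(|X_\bo|>c\phi(|\bn|)\big)<\infty.
\]
As $x\to\infty$, the number of $\bn$ in this sum with $|\bn|\le x$ is of order $x\log^{d-1}x$. Hence the number with $c\phi(|\bn|)<x$ is of order $x^2\log^{d-1}x/\log\log x$. This proves the last condition in \eqref{moment}, which implies the second one when $d\ge2$. Applying \eqref{norate} to $X_\bi-\E X_\bi$ then shows that $\E X_\bo=0$.
\end{proof}

\section{The proof of the optimality of the rate and of the constant}\label{sec.sharp}

We add rare bumps of all sizes to Gaussian white noise. Each bump has a Gaussian amplitude with variance just below that of the noise in the same direction. A box covered by $j-1$ bumps of its own shape then has nearly $j$ times its usual variance. The main task is to show that the maximal correlation is bounded by a multiple of the largest intensity of a single scale, although the intensities are not summable over the scales.

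Fix a power of two $B\ge4$. For $k\ge1$, define a function on $\Z$ by
\[
h_k=(B^k-B^{k-1})^{-1/2}\big(\one_{(0,B^k]}-B^{-1}\one_{(0,B^{k+1}]}\big).
\]
It has sum zero and $\ell^2$ norm one, and $|h_k|\le B^{-k/2}$. Let $\mathcal H$ be the family of functions
\[
h_{\bk,\ba}(\bi)=\prod_uh_{k_u}(i_u-a_u),\qquad\bk\in\N^d,\ \ba\in\Z^d.
\]
For $h=h_{\bk,\ba}$, put $k(h)=k$ and $w(h)=B^{-k-d}$. The support of $h$ has $1/w(h)$ points and diameter at most $B^{k+d}$. In this section, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2(\Z^d)$.

\begin{lemma}\label{lem.haar}
For all $x\in\ell^2(\Z^d)$ and $h\in\mathcal H$,
\[
\sum_{h'\in\mathcal H}w(h')\langle x,h'\rangle^2\le\|x\|^2,\qquad
\sum_{h'\in\mathcal H}\sqrt{w(h)w(h')}\,\langle|h|,|h'|\rangle^2\le(3B^2)^d.
\]
\end{lemma}

\begin{proof}
For fixed $\mathbf z\in\Z^d$, the functions $h_{\bk,\ba}$ with $a_u\equiv z_u\pmod{B^{k_u+1}}$ for all $u$ are orthonormal. Indeed, in one dimension a function of larger scale is constant on the support of one of smaller scale, and the general case follows by taking products. Apply Bessel's inequality to those with all $k_u\le M$, average over $\mathbf z\in(0,B^{M+1}]^d$, and let $M\to\infty$. This gives the first bound.

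The second sum factors over the coordinates, so let $d=1$. Let $h$ and $h'$ have scales $k,k'$ and supports $J,J'$. Then $|J\cap J'|\le B^{(k\wedge k')+1}$, and the sum of $|J\cap J'|$ over the translates of $J'$ is $B^{k+k'+2}$. The scale $k'$ thus contributes at most $B^{-(k+k')/2-1}B^{(k\wedge k')+3}=B^{2-|k-k'|/2}$. Now sum over $k'$.
\end{proof}

Fix $s\in[1/2,1)$ and a nonincreasing sequence $\pi_k\in(0,1]$ with $\pi_k\to0$. Let $\eta$ be a Poisson process on $\mathcal H\times\R$ with intensity
\[
\nu(\{h\}\times dt)=\pi_{k(h)}\,w(h)\,N(0,s)(dt).
\]
Let $Z=(Z_\bi)$ be independent standard normal variables, independent of $\eta$. Define
\begin{equation}\label{field}
X_\bi=Z_\bi+V_\bi,\qquad V_\bi=\sum_{(h,t)\in\eta}t\,h(\bi).
\end{equation}
By Campbell's formulas, $\E\sum_\eta|th(\bi)|\le\sum_\bk B^{-k/2}<\infty$ and $\ln\E e^{\lambda V_\bi}\le\sum_\bk(e^{\lambda^2B^{-k}/2}-1)<\infty$. So the field is well defined and has all exponential moments. It is symmetric and strictly stationary.

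\begin{proposition}\label{prop.mix}
The field \eqref{field} has $\sigma=1$. There is $C_2=C_2(d,B,s)\ge1$ such that
\[
\rho^*(n)\le C_2\sup\{\pi_k:B^{k+d}\ge n\},\qquad n\ge1.
\]
\end{proposition}

\begin{proof}
For $Q=(\bo,\bn]$, we have $\var S(Q)=|Q|+s\sum_h\pi_{k(h)}w(h)\langle\one_Q,h\rangle^2$. By Lemma \ref{lem.haar}, the terms with $k(h)>M$ contribute at most $\pi_M|Q|$. Since $h$ has sum zero, it contributes only if its support meets both $Q$ and the complement of $Q$. So for fixed $M$, the remaining terms contribute $o(|Q|)$ as $\bn\to\infty$. Hence $\sigma=1$.

Let $\bar\pi$ denote the supremum in the statement. By approximation, it suffices to prove $|\cov(f(X_I),g(X_J))|\le C_2\bar\pi$ for finite sets $I,J$ at distance at least $n$ and bounded Borel functions $f,g$ with $\E f(X_I)^2=\E g(X_J)^2=1$. Given $\eta$, the vectors $X_I$ and $X_J$ are independent. The covariance therefore equals $\cov(F,G)$, where $F=\E(f(X_I)\mid\eta)$ and $G=\E(g(X_J)\mid\eta)$.

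Let $D_{h,t}F$ be the change in $F$ when the point $(h,t)$ is added to $\eta$. Write $h_I=h\one_I$ and $\mathcal E(x)=\exp(\langle x,Z\rangle-\|x\|^2/2)$. The formula for a Gaussian shift gives
\begin{equation}\label{shift}
D_{h,t}F=\E\big(f(X_I)(\mathcal E(th_I)-1)\mid\eta\big).
\end{equation}
Unless the support of $h$ meets both $I$ and $J$, one of $D_{h,t}F$ and $D_{h,t}G$ vanishes. If it meets both, then $\pi_{k(h)}\le\bar\pi$. Put $\eps=(1/s-1)/2>0$. Since $\|h_I\|^2+\|h_J\|^2\le1$, the $N(0,s)$ density at $t$ is at most
\[
e^{-\eps t^2}e^{-t^2\|h_I\|^2/2}e^{-t^2\|h_J\|^2/2}.
\]
Lemma \ref{lem.poisson} and the Cauchy--Schwarz inequality now give
\begin{equation}\label{covbound}
|\cov(F,G)|\le\bar\pi\int_\R e^{-\eps t^2}\sqrt{\Gamma_F(t)\Gamma_G(t)}\,dt,\qquad
\Gamma_F(t)=\sum_hw(h)e^{-t^2\|h_I\|^2}\,\E(D_{h,t}F)^2,
\end{equation}
where $\Gamma_G$ is defined in the same way with $J$ in place of $I$.

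To estimate $\Gamma_F$, fix $\eta$ and regard $\varphi=f(X_I)$ as a function of $Z$. Write $\E_Z$ for integration over $Z$, and split $\mathcal E(x)-1=\langle x,Z\rangle+\mathcal R(x)$ in \eqref{shift}. The linear part equals $t\langle h,y\rangle$, where $y_\bi=\one(\bi\in I)\E_Z(\varphi Z_\bi)$. Since $\|y\|^2\le\E_Z\varphi^2$, the first bound of Lemma \ref{lem.haar} gives
\[
\sum_hw(h)\big(\E_Z\,\varphi\langle th_I,Z\rangle\big)^2\le t^2\,\E_Z\varphi^2.
\]
For the remainder, we use
\[
|\E_Z\mathcal R(x)\mathcal R(x')|=\big|e^{\langle x,x'\rangle}-1-\langle x,x'\rangle\big|\le\langle x,x'\rangle^2e^{(\|x\|^2+\|x'\|^2)/2}.
\]
The variables $\psi_h=\sqrt{w(h)}\,e^{-t^2\|h_I\|^2/2}\,\mathcal R(th_I)$ therefore satisfy
\[
|\E_Z\psi_h\psi_{h'}|\le t^4\sqrt{w(h)w(h')}\,\langle|h|,|h'|\rangle^2.
\]
By the second bound of Lemma \ref{lem.haar} and Schur's test, their Gram matrix has operator norm at most $(3B^2)^dt^4$. Thus $\sum_h(\E_Z\varphi\psi_h)^2\le(3B^2)^dt^4\,\E_Z\varphi^2$. Averaging over $\eta$, we obtain $\Gamma_F(t)\le2t^2+2(3B^2)^dt^4$. The same bound holds for $\Gamma_G$, and \eqref{covbound} completes the proof.
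\end{proof}

Next we bound the tails of $S(Q_\bk)$ from below, with $Q_\bk$ as in \eqref{Qk}. Put $\beta=s(1-2/B)^{3d}$. If $0\le a_u<B^{k_u-1}$ for all $u$, then $h_{\bk,\ba}$ equals $(1-1/B)^{d/2}B^{-k/2}$ throughout $Q_\bk$. Consequently
\[
s\langle\one_{Q_\bk},h_{\bk,\ba}\rangle^2\ge\beta B^k,\qquad\text{and also}\qquad|Q_\bk|\ge\beta B^k.
\]
The number of points of $\eta$ whose first coordinate is one of these functions is Poisson with mean $\lambda_k=B^{-2d}\pi_k\le1$. Given the first coordinates of all points of $\eta$, the sum $S(Q_\bk)$ is centered Gaussian. Its conditional variance is at least $j\beta B^k$ when that number is $j-1$. Hence, for $j\in\N$ and $y\ge0$,
\begin{equation}\label{lowtail}
\PP\big(S(Q_\bk)>y\sqrt{j\beta B^k}\big)\ge e^{-1}(\lambda_k/j)^{j-1}\,\overline\Phi(y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
Let $\gamma=\gamma(r)$. If $\gamma\ge d/2$, independent random signs have the required properties. If $\gamma=0$, replace $r(n)$ by $r(n)\wedge(\log n)^{-g}$, where $g\in(0,d/2)$ is so small that $\kappa(g/d)>c$. So we may assume $0<\gamma<d/2$.

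Let $j$ attain the supremum in the definition of $\kappa(\gamma/d)$. We can choose $t>0$ with $t^2<1-(j-1)\gamma/d$, then $s$ close to $1$ and $B$ large, so that
\begin{equation}\label{choice}
c':=t\sqrt{j\beta}-2^d\kappa(\gamma/d)\sqrt{2/B}>c.
\end{equation}
Take $\pi_k=r(B^{k+d})/C_2$. By Proposition \ref{prop.mix}, the field \eqref{field} has $\rho^*(n)\le r(n)$ for all $n$.

Choose $g>\gamma$ with $(j-1)g+dt^2<d$. By the definition of $\gamma$ and the monotonicity of $r$, there are infinitely many $m$ with $\pi_{2dm}\ge m^{-g}$. For such $m$ and for $\bk\in(m,2m]^d$, apply \eqref{lowtail} with $y=t\sqrt{2d\log\log B^k}$. Since $\log\log B^k=\log m+O(1)$, this gives
\[
\PP\big(S(Q_\bk)>t\sqrt{j\beta}\,\phi(B^k)\big)\ge m^{-(j-1)g-dt^2-o(1)}\ge m^{-d}
\]
when $m$ is large. These probabilities sum to at least $1$ over each such cube. Lemma \ref{lem.BC}, together with \eqref{corner} and the monotonicity of $\kappa$, shows that $\limsup_{\bn\to\infty}S_\bn/\phi(|\bn|)\ge c'$ a.s.

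It remains to make the field bounded. Write $X_\bi=X_\bi\one(|X_\bi|\le M)+X_\bi\one(|X_\bi|>M)$. Both parts are centered, strictly stationary fields with $\rho^*\le r$. Let $\sigma_M$ and $\sigma_M'$ be their constants in \eqref{sigma}. By \eqref{ros}, $|\sigma_M-1|\le\sigma_M'\to0$ as $M\to\infty$. Applying Theorem \ref{thm.main} to the second part, we see that the upper limit for the first part is at least $c'-\sigma_M'\kappa(\gamma/d)$. For large $M$, the first part divided by $\sigma_M$ is the required field.
\end{proof}

\begin{proof}[Proof of \eqref{norate2}]
Take $B=4$, $s=1/2$ and $\pi_k=1/\log k$. The field \eqref{field} is $\rho^*$-mixing by Proposition \ref{prop.mix}. For large $k$, apply \eqref{lowtail} with
\[
j=\Big\lfloor\frac{\log k}{8\log\log k}\Big\rfloor,\qquad y=\sqrt{\log k}.
\]
The right-hand side is at least $k^{-1/4-1/2-o(1)}\ge k^{-1}$. By Lemma \ref{lem.BC}, a.s.
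\[
S(Q_\bk)\ge c\sqrt{B^k}\,\frac{\log k}{\sqrt{\log\log k}}
\]
along a sequence $\bk\to\infty$, for some $c>0$. At least one of the $2^d$ partial sums $S_\bmm$ in the expansion of $S(Q_\bk)$ has $|S_\bmm|\ge2^{-d}S(Q_\bk)$, and $2^{-d}B^k\le|\bmm|\le B^k$. This proves \eqref{norate2} and completes the proof of Theorem \ref{thm.norate}.
\end{proof}

\section{Two corollaries and an open problem}\label{sec.rem}

\subsection{The mixing rates that imply the law of the iterated logarithm}

Theorems \ref{thm.main} and \ref{thm.sharp} together give a necessary and sufficient condition on the rate.

\begin{corollary}\label{cor.rate}
Let $r(n)\in(0,1]$ be nonincreasing with $r(n)\to0$. Let $\mathcal C(r)$ be the class of strictly stationary fields on $\Z^d$ that satisfy \eqref{moment} and $\rho'(n)\le r(n)$ for all $n$.
\begin{description}
\item[(i)] Every field in $\mathcal C(r)$ satisfies \eqref{lil} if and only if $\gamma(r)\ge d/2$.
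\item[(ii)] There is a finite $c$ such that $\limsup_{\bn\to\infty}|S_\bn|/\phi(|\bn|)\le c\sigma$ a.s. for every field in $\mathcal C(r)$ if and only if $\gamma(r)>0$. The least such $c$ is $\kappa(\gamma(r)/d)$.
\end{description}
Both statements remain true for the smaller class of bounded fields with $\rho^*\le r$.
\end{corollary}

So neither stronger moment assumptions nor the passage from $\rho'$ to $\rho^*$ changes the answer. The dimension does change it. For example, the rate $(\log n)^{-1/2}$ implies the Hartman--Wintner law for $d=1$, while for $d=2$ the best constant is $\sqrt{3/2}$.

\begin{problem}
We have not shown that the lower constant $\sqrt{2\gamma/d}$ in \eqref{main} is optimal for $0<\gamma<d/2$. Can it be approached by fields with $\rho^*(n)\le(\log n)^{-\gamma}$? We also do not know whether the gap of order $\sqrt{\log\log\log|\bn|}$ between \eqref{norate} and \eqref{norate2} can be closed.
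\end{problem}

\subsection{Nonstationary fields}

Theorem \ref{thm.max} also gives Kolmogorov's variance criterion for the strong law, without stationarity or stochastic domination.

\begin{corollary}
Let $\{X_\bn,\bn\in\N^d\}$ be a mean zero field with $\rho'(n_0)<1$ for some $n_0$, and let $\alpha>0$. If $\sum_\bn|\bn|^{-2\alpha}\E X_\bn^2<\infty$, then $S_\bn/|\bn|^\alpha\to0$ a.s. as $|\bn|\to\infty$.
\end{corollary}

\begin{proof}
Theorem \ref{thm.max} with $p=2$ gives
\[
\sum_\bk2^{-2\alpha k}\,\E\max_{\bn\in\Lambda_\bk}S_\bn^2\le C\sum_\bn|\bn|^{-2\alpha}\E X_\bn^2<\infty.
\]
Hence $2^{-\alpha k}\max_{\bn\in\Lambda_\bk}|S_\bn|\to0$ a.s. as $k\to\infty$.
\end{proof}

\appendix
\section{}
\renewcommand{\thesection}{\Alph{section}}

We prove here the Borel--Cantelli lemma, the truncation estimate and the covariance inequality used above.

\begin{lemma}\label{lem.BC}
Let $E_\bk$ be events indexed by a subset of $\Z^d$, whose indicators form a field with $\rho'(n_0)<1$ for some $n_0$. If $\sum\PP(E_\bk)=\infty$, then a.s. infinitely many $E_\bk$ occur.

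In particular, let $X$ be $\rho'$-mixing and let $E_\bk\in\sigma(X_\bi,\bi\in Q_\bk)$, with $Q_\bk$ as in \eqref{Qk}. If $\sum_{\min_uk_u\ge m}\PP(E_\bk)=\infty$ for every $m$, then a.s. $E_\bk$ occurs along a sequence $\bk\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{ros}, any finite sum $U$ of the indicators has $\var U\le C\,\E U$. So $\PP(U\le\E U/2)\le4C/\E U$, which proves the first assertion. The intervals $(2B^{l-1},B^l]$, $l\ge m$, are at mutual distance greater than $B^m$. Hence the field $\{\one(E_\bk),\min_uk_u\ge m\}$ has $\rho'(1)<1$ for large $m$. Apply the first assertion for each such $m$.
\end{proof}

\begin{lemma}\label{lem.trunc}
In the setting of Section \ref{sec.lil}, with $N=2^k$,
\[
\max_{Q\subset\Lambda_\bk}|S(Q)-T_N(Q)|=o(\sqrt{N\ell})\quad\text{a.s. as }k\to\infty.
\]
\end{lemma}

\begin{proof}
Put $b_N=\sqrt{N\ell}$ and $W(x)=x^2\log^{d-1}x/\log\log x$. For $x\ge0$,
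\begin{equation}\label{sums}
\sum_{k\ge1}k^{d-1}\Big(N\one(x>b_N)+\frac{Nx^4}{b_N^4}\one(x\le b_N)+\frac{x^2}{\ell^2}\one(a_N<x\le b_N)\Big)\le C(1+W(x)).
\end{equation}
Indeed, the left side is bounded for bounded $x$. For large $x$, the first two sums are comparable to their terms with $N$ of order $x^2/\log\log x$, and these terms are of order $W(x)$. The third sum has $O(\log\log x)$ nonzero terms, each of order $W(x)/\log\log x$.

By \eqref{moment}, all three sums have finite expectation at $x=|X_\bo|$. The first shows that a.s. $\max_{\bi\in\Lambda_\bk}|X_\bi|\le b_N$ for all but finitely many $\bk$. Moreover, $N\,\E|X_\bo|\one(|X_\bo|>b_N)\le N\,\E X_\bo^2/b_N=o(b_N)$.

It remains to consider the centered sums $S'(Q)$ of the variables $X_\bi\one(a_N<|X_\bi|\le b_N)$. By Theorem \ref{thm.max} with $p=4$,
\[
b_N^{-4}\,\E\max_{Q\subset\Lambda_\bk}|S'(Q)|^4\le\frac{CN}{b_N^4}\E X_\bo^4\one(|X_\bo|\le b_N)+\frac{C\,\E X_\bo^2}{\ell^2}\E X_\bo^2\one(a_N<|X_\bo|\le b_N).
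\]
By \eqref{sums}, this is summable over $\bk$. Hence $\max_{Q\subset\Lambda_\bk}|S'(Q)|=o(b_N)$ a.s.
\end{proof}

\begin{lemma}\label{lem.poisson}
Let $\eta$ be a Poisson process with $\sigma$-finite intensity $\nu$, let $F$ and $G$ be bounded measurable functions of $\eta$, and put $D_eF=F(\eta+\delta_e)-F(\eta)$. Then
\[
|\cov(F,G)|\le\int\|D_eF\|_2\,\|D_eG\|_2\,\nu(de).
\]
\end{lemma}

\begin{proof}
Put $\mathcal T_0F=\E F$ and $\mathcal T_mF(e_1,\dots,e_m)=\E D_{e_1}\cdots D_{e_m}F$. The Fock space representation of Last and Penrose \cite[Theorem 1.1]{LP} states that, for square integrable $F$ and $G$,
\[
\E FG=\sum_{m\ge0}\frac1{m!}\langle\mathcal T_mF,\mathcal T_mG\rangle_{L^2(\nu^m)}.
\]
Since $\mathcal T_{m+1}F(e,\cdot)=\mathcal T_m(D_eF)$, it follows that
\[
|\cov(F,G)|\le\int\sum_{m\ge0}\frac1{m!}\|\mathcal T_m(D_eF)\|_{L^2(\nu^m)}\|\mathcal T_m(D_eG)\|_{L^2(\nu^m)}\,\nu(de).
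\]
Apply the Cauchy--Schwarz inequality to the sum, and then apply the representation to $D_eF$ and to $D_eG$.
\end{proof}

\end{document}
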